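\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Sharp interior Schauder estimates for general L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

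\begin{abstract}
Let $A$ be the generator of an arbitrary L\'evy process with characteristic exponent $\psi$. We show that bounded solutions to
$$Af=g\quad\text{in $U$}$$
satisfy interior Schauder estimates of order $\alpha$ if, and only if, the global estimate of order $\alpha$ holds. This removes the balance condition from a theorem of K\"uhn. The bound $|\psi(\xi)|\geq c|\xi|^{\alpha}$ for large $|\xi|$ is necessary for these estimates. We prove that it is sufficient up to a factor $(\log(e/|h|))^{1-\alpha/2}$ in the modulus of smoothness, and that this factor is optimal. We also determine the optimal factor when an upper bound on $|\psi|$ is prescribed.
\end{abstract}
\maketitle

\section{Introduction}

Consider a L\'evy process $(X_t)_{t\geq0}$ in $\R^d$ with triplet $(b,Q,\nu)$ and characteristic exponent $\psi$. On smooth functions its generator is
\begin{equation}\label{gen}
Af(x)=b\cdot\nabla f(x)+\frac12\tr(Q\nabla^2f(x))+\int_{y\neq0}\big(f(x+y)-f(x)-\nabla f(x)\cdot y\,\I_{(0,1)}(|y|)\big)\,\nu(dy).
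\end{equation}
Let $U\subseteq\R^d$ be open and put $U_\delta:=\{x\in U;\,d(x,U^c)>\delta\}$. We ask for which $A$ and $\alpha>0$ the bounded solutions to $Af=g$ in $U$ satisfy
\begin{equation}\label{classical}
\|f\|_{\alpha+\kappa,U_\delta}\leq C_\delta\big(\|f\|_{\kappa}+\|g\|_{\kappa,U}\big),\qquad\kappa\geq0.
\end{equation}
Here $\|\cdot\|_{\sigma,U}$ is the norm of the H\"older--Zygmund space $\mc C_b^\sigma(U)$ if $\sigma>0$ and of $L^\infty(U)$ if $\sigma=0$, and we omit $U$ if $U=\R^d$.

For second order operators such estimates are classical \cite{GT}. Ros-Oton \& Serra \cite{RS} treated non-degenerate symmetric stable operators. Fern\'andez-Real \& Ros-Oton \cite[Section 2.4]{FRbook} developed the interior theory for all symmetric operators with $\psi(\xi)\asymp|\xi|^\alpha$. This two-sided bound also underlies the recent results on variable coefficients \cite{FR} and on boundary regularity \cite{GR}; see \cite{DR} for related $L^p$-estimates. The work closest to ours is that of K\"uhn, which starts from the gradient estimate
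\begin{equation}\label{G}\tag{G}
\int_{\R^d}|\nabla p_t(x)|\,dx\leq Mt^{-1/\alpha},\qquad t\in(0,1),
\end{equation}
for the transition density $p_t$. Under \eqref{G} and the Hartman--Wintner condition, global Schauder estimates are proved in \cite{K19}. The interior estimates \eqref{classical} are obtained in \cite[Theorem 1.2]{K22} under an additional \emph{balance condition}: $Q=0$ unless $\alpha>1$, and $\int_{|y|\leq1}|y|^\gamma\,\nu(dy)<\infty$ for some $\gamma<\alpha+1$. Each of these interior results thus needs an upper bound on the activity of the process.

We show that no upper bound is needed, and that \eqref{G} can be replaced, at the price of a logarithm, by
\begin{equation}\label{L}\tag{L}
\liminf_{|\xi|\to\infty}\frac{|\psi(\xi)|}{|\xi|^\alpha}>0.
\end{equation}
To record the logarithm and the dependence on $\delta$, we use a refined form of \eqref{classical}. Set $\psi^*(r):=\sup_{|\xi|\leq r}|\psi(\xi)|$. A \emph{loss function} is a non-decreasing $w:[1,\infty)\to[1,\infty)$ with $w(sr)\leq(1+2\log s)w(r)$ for $r,s\geq1$.

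\begin{defn}\label{d-main}
We say that $A$ satisfies the \emph{interior Schauder estimates of order $\alpha$ with loss $w$} if for every $\kappa\geq0$ and every integer $k>\alpha+\kappa$ there is a constant $C$ with the following property. Whenever $U$ is open and $Af=g$ weakly in $U$ with $\|f\|_\kappa+\|g\|_{\kappa,U}<\infty$, a modification of $f$ is continuous on $U$ and satisfies
\begin{equation}\label{main}
|\Delta_h^kf(x)|\leq C|h|^{\alpha+\kappa}\,w(1/|h|)\,\big(\psi^*(1/\delta)\|f\|_\kappa+\|g\|_{\kappa,U}\big)
\end{equation}
for all $\delta\in(0,1]$, $x\in U_\delta$ and $0<|h|<1$. If $w\equiv1$, the estimates hold \emph{without loss}.
\end{defn}

The estimates without loss give \eqref{classical} with $C_\delta=C(1+\psi^*(1/\delta))$. Our first result characterizes them.

\begin{thm}\label{t-local}
For every L\'evy process and every $\alpha>0$ the following are equivalent.
\begin{enumerate}
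\item\label{t-i} There is $c>0$ such that $\|f\|_\alpha\leq c(\|f\|_\infty+\|Af\|_\infty)$ for all $f\in C_c^\infty(\R^d)$.
\item\label{t-ii} $A$ satisfies the interior Schauder estimates of order $\alpha$ without loss.
\end{enumerate}
The gradient estimate \eqref{G} is sufficient for these statements, and \eqref{L} is necessary.
\end{thm}

The obvious next question is whether \eqref{L} is sufficient. The next two theorems answer it. A \emph{gauge} is a non-decreasing $\omega:[1,\infty)\to[e,\infty)$ with $\omega(sr)\leq s^2\omega(r)$ for $r,s\geq1$. Consider the condition
\begin{equation}\label{U}\tag{U}
\limsup_{|\xi|\to\infty}\frac{|\psi(\xi)|}{|\xi|^\alpha\,\omega(|\xi|)}<\infty.
\end{equation}
It is no restriction on the process, since it always holds with $\omega(r)=er^2$.

\begin{thm}\label{t-symbol}
Let $(X_t)_{t\geq0}$ be a L\'evy process satisfying \eqref{L} and \eqref{U} for some $\alpha\in(0,2]$ and some gauge $\omega$. Then $A$ satisfies the interior Schauder estimates of order $\alpha$ with loss
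$$w(r)=(\log\omega(r))^{1-\alpha/2}.$$
In particular, \eqref{L} alone implies them with loss $(1+\log r)^{1-\alpha/2}$, and they hold without loss if $|\psi(\xi)|\asymp|\xi|^\alpha$ for large $|\xi|$.
\end{thm}

\begin{thm}\label{t-sharp}
Let $d\geq1$, $\alpha\in(0,2)$, and let $\omega$ be an unbounded gauge. There is a symmetric pure-jump L\'evy process in $\R^d$ which satisfies \eqref{L} and \eqref{U} and has the following property. For every $\kappa\geq0$ there are a continuous weak solution $f$ to $Af=g$ in $\R^d$ with $\|f\|_\kappa+\|g\|_\kappa<\infty$, and sequences $x_i\to0$, $h_i\to0$, such that
$$\liminf_{i\to\infty}\frac{|\Delta_{h_i}^kf(x_i)|}{|h_i|^{\alpha+\kappa}\,(\log\omega(1/|h_i|))^{1-\alpha/2}}>0\qquad\text{for all }k\in\N.$$
\end{thm}

\begin{rem}
\begin{enumerate}
\item Theorem~\ref{t-local} contains \cite[Theorem 1.2]{K22} and shows that its balance condition is superfluous. Under that condition, the passage from global to interior estimates is due to K\"uhn \cite[Remark 1.3]{K22}.
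\item Theorem~\ref{t-symbol} involves $|\psi|$ rather than $\re\psi$. It requires no symmetry, no sector condition and no transition density.
\item By Theorem~\ref{t-sharp}, the loss in Theorem~\ref{t-symbol} is optimal for all $d$, $\alpha$, $\kappa$ and $\omega$. For $\alpha<2$, the bounds \eqref{L} and \eqref{U} therefore guarantee \eqref{classical} exactly when $\omega$ is bounded. Whether an individual operator satisfies \eqref{classical} cannot be decided from the size of $\psi$ up to constants, see Example~\ref{ex-3}.
\item The global norm $\|f\|_\kappa$ in \eqref{main} cannot be replaced by a local one, even for stable operators \cite[Proposition 6.1]{RS}.
\end{enumerate}
\end{rem}

As a consequence we obtain the critical H\"older exponent of every L\'evy operator.

\begin{cor}\label{c-index}
For a L\'evy process with exponent $\psi$ set
$$\alpha_*:=\liminf_{|\xi|\to\infty}\frac{\log(1+|\psi(\xi)|)}{\log|\xi|}\in[0,2].$$
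The interior Schauder estimates of order $\alpha$ without loss hold if $0<\alpha<\alpha_*$, and fail if $\alpha>\alpha_*$.
\end{cor}

The results also apply to pointwise solutions in the sense of \cite[Corollary 1.4]{K22}.

\begin{cor}\label{c-point}
Assume \eqref{L} for some $\alpha>0$, and let $f$ be a bounded Borel function. Suppose that the functions $t^{-1}(\E f(\cdot+X_t)-f)$, $t\in(0,1)$, are uniformly bounded on compact subsets of $U$ and converge pointwise on $U$, as $t\to0$, to a bounded function $g$. Then $Af=g$ weakly in $U$, and $f$ itself is continuous on $U$.
\end{cor}

Section~\ref{s-def} fixes the notation, Section~\ref{s-proofs} contains the proofs, and Section~\ref{s-ex} gives examples. A lemma needed for Theorem~\ref{t-sharp} is proved in the appendix.

\section{Definitions}\label{s-def}

We write $B(x,r)$ for open balls, $\partial_\theta$ for the derivative along a unit vector $\theta$, and $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}\,dx$. Constants $c,C$ may change from line to line, and $c_d$ depends only on $d$.

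\emph{Function spaces:} Let $\Delta_hf:=f(\cdot+h)-f$, and let $\Delta_h^k$ be the $k$-th power of $\Delta_h$. For $\sigma>0$ and $k=\lfloor\sigma\rfloor+1$, the space $\mc C_b^\sigma(U)$ consists of the continuous functions with
$$\|f\|_{\sigma,U}:=\sup_{x\in U}|f(x)|+\sup_{x\in U}\ \sup_{0<|h|<\min\{1,d(x,U^c)/k\}}\frac{|\Delta_h^kf(x)|}{|h|^\sigma}<\infty.$$
We fix a real radial Schwartz function $\Phi$ with $\I_{B(0,1)}\leq\hat\Phi\leq\I_{B(0,2)}$ and put $\Phi_R:=R^d\Phi(R\,\cdot)$. Let $\mc E_R$ be the space of bounded continuous real functions whose distributional Fourier transform is supported in $\{R/2\leq|\xi|\leq2R\}$. It is contained in $C_b^\infty(\R^d)$ and is invariant under convolution with finite measures. Bernstein's inequalities \cite[Lemma 2.1]{BCD}, together with polarization, give constants $B_k=B_k(d)\geq1$ such that
\begin{equation}\label{bern}
B_k^{-1}R^k\|u\|_\infty\leq\sup_{|\theta|=1}\|\partial_\theta^ku\|_\infty\leq B_kR^k\|u\|_\infty,\qquad u\in\mc E_R,\ k\in\N.
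\end{equation}
We have $\|\Delta_{t\theta}^ku-t^k\partial_\theta^ku\|_\infty\leq kt^{k+1}\|\partial_\theta^{k+1}u\|_\infty$ for $t>0$. Taking for $t$ a small multiple of $1/R$, we get
\begin{equation}\label{bern2}
\|u\|_\sigma\geq c_{d,\sigma}R^\sigma\|u\|_\infty,\qquad u\in\mc E_R,\ R\geq1.
\end{equation}

\emph{L\'evy processes:} We refer to \cite{Sato} for the general theory. The exponent is defined by $\E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$. It is continuous, $\psi(0)=0$, $\re\psi\geq0$, and $\sqrt{|\psi|}$ is subadditive. Hence $\psi^*(sr)\leq\lceil s\rceil^2\psi^*(r)$ for $r,s>0$. In particular, \eqref{L} implies $\alpha\leq2$ and
\begin{equation}\label{psistar}
\psi^*(r)\geq cr^\alpha,\qquad r\geq1.
\end{equation}
Since $Ae^{i\xi\cdot x}=-\psi(\xi)e^{i\xi\cdot x}$, every Schwartz function $\varphi$ satisfies
\begin{equation}\label{scale}
\|A(\varphi(\cdot/r))\|_\infty\leq\psi^*(1/r)\int(1+|\xi|)^2|\hat\varphi(\xi)|\,d\xi,\qquad r>0.
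\end{equation}
The operator \eqref{gen} maps $C_b^\infty(\R^d)$ into itself and commutes with translations and derivatives. For $P_tu:=\E u(\cdot+X_t)$ and $u\in C_b^\infty(\R^d)$ we have $P_tu-u=\int_0^tP_sAu\,ds$, and so
\begin{equation}\label{dynkin}
\|P_tu-u\|_\infty\leq t\|Au\|_\infty,\qquad\|P_tu-u-tAu\|_\infty\leq t^2\|A^2u\|_\infty.
\end{equation}
Let $A^*$ and $P_t^*$ be the generator and semigroup of $(-X_t)_{t\geq0}$. For Schwartz functions $\varphi$ we have $\|A^*\varphi\|_{L^1}\leq C\|\varphi\|_{W^{2,1}}$, and $t^{-1}(P_t^*\varphi-\varphi)\to A^*\varphi$ in $L^1$ as $t\to0$.

For $f\in L^\infty(\R^d)$ and $g\in L^\infty(U)$ we say that \emph{$Af=g$ weakly in $U$} if $\int fA^*\varphi\,dx=\int_Ug\varphi\,dx$ for all $\varphi\in C_c^\infty(U)$. In this case $A(f*\varphi)=g*\varphi$ on $U_r$ for $\varphi\in C_c^\infty(B(0,r))$. If $U=\R^d$, this identity extends by density to all Schwartz functions $\varphi$.

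\section{Proofs}\label{s-proofs}

We first reduce the interior estimates to the inequality
\begin{equation}\label{freq}
\|u\|_\infty\leq CR^{-\alpha}w(R)\|Au\|_\infty\qquad\text{for all large $R$ and all }u\in\mc E_R.
\end{equation}
Frequency-localized inequalities are a well-known route to global Schauder estimates, see e.g.\ \cite{ZZ}. The difficulty lies in the localization in space. Multiplying $f$ by a cut-off function produces a carr\'e du champ term, and the balance condition in \cite{K22} serves to control it. We replace the product by the solution of a double obstacle problem. The bound we need is of Lewy--Stampacchia type \cite{LS}. Gigli \& Mosconi \cite{GM} used such bounds to construct functions with bounded Laplacian between two obstacles, and the iteration below is the usual one for a Dynkin game.

\begin{prop}\label{p-ext}
Let $A$ be the generator of a L\'evy process, and let $f\in L^\infty(\R^d)$, $g\in L^\infty(U)$ satisfy $Af=g$ weakly in $U$. For every $\delta>0$ there are $F,G\in L^\infty(\R^d)$ such that $AF=G$ weakly in $\R^d$, $F=f$ almost everywhere on $U_\delta$, and
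$$\|F\|_0\leq\|f\|_0,\qquad\|G\|_0\leq\|g\|_{0,U}+c_d\,\psi^*(1/\delta)\|f\|_0.$$
\end{prop}

\begin{proof}
\textbf{Step 1:} A cut-off function. Let $\varphi\in C_c^\infty(B(0,1))$ be a probability density and $\varphi_r:=r^{-d}\varphi(\cdot/r)$. The function $A\varphi_r$ has integral zero, and by \eqref{gen} it is non-negative outside $B(0,r)$. Thus \eqref{scale} gives
$$\|A\varphi_r\|_{L^1}\leq2|B(0,r)|\,\|A\varphi_r\|_\infty\leq c_d\psi^*(1/r).$$
Put $\chi:=\I_{U_{3\delta/4}}*\varphi_{\delta/4}\in C_b^\infty(\R^d)$. Then $\I_{U_\delta}\leq\chi\leq\I_{U_{\delta/2}}$ and $\|A\chi\|_\infty\leq c_d\psi^*(1/\delta)$.

\textbf{Step 2:} Smooth functions. Let $f\in C_b^\infty(\R^d)$. Set $M:=\|f\|_\infty$, $K:=\sup_{U_{\delta/2}}|Af|+M\|A\chi\|_\infty$ and
$$\overline u:=\min\{f+M(1-\chi),\,M\chi\},\qquad\underline u:=\max\{f-M(1-\chi),\,-M\chi\}.$$
Then $-M\leq\underline u\leq\chi f\leq\overline u\leq M$, and $\underline u=\overline u=f$ on $U_\delta$. With $\eps_t:=Kt+t^2\|A^2f\|_\infty$ we have
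\begin{equation}\label{super}
P_t\overline u\leq\overline u+\eps_t\quad\text{and}\quad P_t\underline u\geq\underline u-\eps_t\qquad\text{on }\R^d.
\end{equation}
Indeed, at $x\in U_{\delta/2}$ each of the two functions $v$ in the minimum satisfies $P_t\overline u(x)\leq P_tv(x)\leq v(x)+\eps_t$ by \eqref{dynkin}. At $x\notin U_{\delta/2}$ we have $\overline u(x)=\chi(x)=0$ and $P_t\overline u(x)\leq MP_t\chi(x)\leq Kt$. The second inequality follows on replacing $f$ by $-f$.

The map $v\mapsto\max\{\underline u,\min\{P_tv,\overline u\}\}$ preserves order. Its iterates, started at $\underline u$, increase to a Borel function $F_t$ with
$$F_t=\max\{\underline u,\min\{P_tF_t,\overline u\}\}.$$
So $F_t(x)$ is the point of $[\underline u(x),\overline u(x)]$ nearest to $P_tF_t(x)$. From $\underline u\leq F_t\leq\overline u$ and \eqref{super} we get $\underline u-\eps_t\leq P_tF_t\leq\overline u+\eps_t$. Therefore $G_t:=(P_tF_t-F_t)/t$ satisfies $|G_t|\leq\eps_t/t$. Along a sequence $t\to0$, the pair $(F_t,G_t)$ has a weak$^*$ limit $(F,G)$ in $L^\infty$. Clearly $\|F\|_0\leq M$, $\|G\|_0\leq K$, and $F=f$ almost everywhere on $U_\delta$. Letting $t\to0$ in
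$$\int G_t\zeta\,dx=\int F_t\,\frac{P_t^*\zeta-\zeta}{t}\,dx,\qquad\zeta\in C_c^\infty(\R^d),$$
shows that $AF=G$ weakly in $\R^d$.

\textbf{Conclusion of the proof:} For general $f$ and $r<\delta/2$, the function $f*\varphi_r$ is bounded by $\|f\|_0$, and $|A(f*\varphi_r)|\leq\|g\|_{0,U}$ on $U_{\delta/2}$. Apply Step~2 to $f*\varphi_r$ and take weak$^*$ limits along a sequence $r\to0$.
\end{proof}

\begin{prop}\label{p-freq}
Let $w$ be a loss function. If \eqref{L} and \eqref{freq} hold, then $A$ satisfies the interior Schauder estimates of order $\alpha$ with loss $w$.
\end{prop}

\begin{proof}
Write $N_\delta:=\psi^*(1/\delta)\|f\|_\kappa+\|g\|_{\kappa,U}$, so that $N_{\delta/2}\leq4N_\delta$. We only use modifications of $f$ which are bounded by $\|f\|_0$ everywhere. If $|h|>\delta/(4k)$, then \eqref{main} follows from $|\Delta_h^kf|\leq2^k|h|^\kappa\|f\|_\kappa$ and \eqref{psistar}. It remains to consider $|h|\leq\delta/(4k)$.

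\textbf{Step 1:} $\kappa=0$. Take $F,G$ from Proposition~\ref{p-ext} with $\delta/2$ in place of $\delta$. Then $\|F\|_0+\|G\|_0\leq CN_\delta$. Put $F_0:=\Phi*F$ and $F_j:=(\Phi_{2^j}-\Phi_{2^{j-1}})*F\in\mc E_{2^j}$ for $j\geq1$. Since $\|AF_j\|_\infty\leq c_d\|G\|_0$, we have
$$\|F_j\|_\infty\leq C2^{-j\alpha}w(2^j)N_\delta.$$
This is \eqref{freq} for large $j$, and it is trivial for the remaining $j$. Hence $\sum_jF_j$ converges uniformly to a continuous modification of $F$. By \eqref{bern}, the properties of $w$, and $k>\alpha$,
$$\|\Delta_h^kF\|_\infty\leq CN_\delta\sum_{j\geq0}\min\{1,2^j|h|\}^k\,2^{-j\alpha}w(2^j)\leq CN_\delta|h|^\alpha w(1/|h|).$$
As $\delta$ is arbitrary, $f$ has a modification which is continuous on $U$. It equals $F$ on $U_{\delta/2}$, so $\Delta_h^kf(x)=\Delta_h^kF(x)$ for $x\in U_\delta$. This proves \eqref{main}.

\textbf{Step 2:} $\kappa>0$ and $k\geq\ell+3$, where $\ell:=\lfloor\kappa\rfloor+1$. As in \cite{K22}, we take differences of the equation. We have $A\Delta_h^\ell f=\Delta_h^\ell g$ weakly in $U_{\delta/2}$, with $\|\Delta_h^\ell f\|_0\leq|h|^\kappa\|f\|_\kappa$ and $\|\Delta_h^\ell g\|_{0,U_{\delta/2}}\leq|h|^\kappa\|g\|_{\kappa,U}$. Since $U_\delta\subseteq(U_{\delta/2})_{\delta/2}$ and $k-\ell>\alpha$, Step~1 applied to $\Delta_h^\ell f$ gives \eqref{main}.

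\textbf{Step 3:} If $k>\alpha+\kappa$ and \eqref{main} holds for $k+1$, then it holds for $k$. This is Marchaud's argument. Expanding $\Delta_{2h}^k=(2+\Delta_h)^k\Delta_h^k$ yields
$$|\Delta_h^kf(x)|\leq2^{-k}|\Delta_{2h}^kf(x)|+C\max_{0\leq i<k}|\Delta_h^{k+1}f(x+ih)|.$$
For $x\in U_\delta$ the points $x+ih$ lie in $U_{\delta/2}$. As $w$ is non-decreasing, the quotient $\Theta(h):=|\Delta_h^kf(x)|/(|h|^{\alpha+\kappa}w(1/|h|))$ satisfies
$$\Theta(h)\leq2^{\alpha+\kappa-k}\,\Theta(2h)+CN_\delta,\qquad0<|h|\leq\delta/(4k).$$
We already know that $\Theta(h)\leq CN_\delta$ for $\delta/(4k)<|h|<1$. Iterating gives $\Theta\leq CN_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-local}]
Suppose that \eqref{freq} holds with $w\equiv1$. For $u(x)=\cos(\xi\cdot x)\in\mc E_{|\xi|}$ we have $\|Au\|_\infty=|\psi(\xi)|$, so \eqref{L} holds. Then \eqref{t-ii} follows from Proposition~\ref{p-freq}. Moreover, \eqref{t-ii} implies \eqref{t-i} on taking $U=\R^d$. It is therefore enough to derive \eqref{freq} with $w\equiv1$ from each of \eqref{t-i} and \eqref{G}. Let $u\in\mc E_R$.

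Assume \eqref{t-i}. Let $\chi\in C_c^\infty(\R^d)$ with $\I_{B(0,1)}\leq\chi\leq1$, and put $\chi_n:=\chi(\cdot/n)$. By \eqref{gen},
$$A(u\chi_n)-\chi_nAu=uA\chi_n+\nabla u\cdot Q\nabla\chi_n+\int\Delta_yu\,\Delta_y\chi_n\,\nu(dy).$$
The right-hand side tends to zero uniformly, by \eqref{scale} and because the integrand is bounded by $C\min\{1,|y|\}\min\{1,|y|/n\}$. So \eqref{t-i} extends to $u$, and \eqref{bern2} gives $R^\alpha\|u\|_\infty\leq C(\|u\|_\infty+\|Au\|_\infty)$. For large $R$ this implies \eqref{freq}.

Assume \eqref{G}. By \eqref{bern}, $\|P_tu\|_\infty\leq B_1R^{-1}Mt^{-1/\alpha}\|u\|_\infty$. For large $R$ we may take $t=(2B_1M/R)^\alpha$. Then \eqref{dynkin} gives $\|u\|_\infty\leq\frac12\|u\|_\infty+t\|Au\|_\infty$, which is \eqref{freq}.
\end{proof}

For Theorem~\ref{t-symbol} we work with a random walk $S_j=Z_1+\dots+Z_j$, where the $Z_i$ are independent and identically distributed in $\R^d$. Put
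$$q(\xi):=\E e^{i\xi\cdot Z_1},\qquad Tu:=\E u(\cdot+Z_1).$$
We use the Hoeffding decomposition \cite{Hoe,ES}. Fix $j$, and let $\E_l$ denote integration with respect to $Z_l$. The $\E_l$ are commuting orthogonal projections on the complex $L^2$-space of functions of $Z_1,\dots,Z_j$. Hence the projections
$$\Pi_I:=\prod_{l\in I}(1-\E_l)\prod_{l\notin I}\E_l,\qquad I\subseteq\{1,\dots,j\},$$
are mutually orthogonal and sum to the identity. Let $\Pi:=\sum_{|I|\leq j/2}\Pi_I$.

\begin{lem}\label{l-hoeff}
\begin{enumerate}
\item\label{h-i} If $Y=v(S_j)$ for a bounded Borel function $v:\R^d\to\mathbb C$, then $\|Y-\Pi Y\|_{L^2}^2\leq2\,\E|v(S_j)-v(S_{j-1})|^2$.
\item\label{h-ii} $\|\Pi e^{i\xi\cdot S_j}\|_{L^2}\leq(2|q(\xi)|)^{j/2}$ for all $\xi\in\R^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $Y$ is symmetric in $Z_1,\dots,Z_j$,
$$\frac j2\|Y-\Pi Y\|_{L^2}^2\leq\sum_I|I|\,\|\Pi_IY\|_{L^2}^2=\sum_{l=1}^j\|Y-\E_lY\|_{L^2}^2=j\|Y-\E_jY\|_{L^2}^2\leq j\|Y-v(S_{j-1})\|_{L^2}^2.$$
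This proves \eqref{h-i}. If $|I|\leq j/2$, then $\|\Pi_Ie^{i\xi\cdot S_j}\|_{L^2}^2=(1-|q(\xi)|^2)^{|I|}|q(\xi)|^{2(j-|I|)}\leq|q(\xi)|^j$. There are at most $2^j$ such sets, which proves \eqref{h-ii}.
\end{proof}

The next proposition is the main step. It shows that decay of $q$ at frequencies beyond $\sqrt n\,R$ already controls functions of frequency $R$. The idea is as follows. If $u$ were almost invariant for $n$ steps, then $e^{i\sqrt n\,u(S_j)/4}$ would have a large component in the range of $\Pi$. But $e^{i\sqrt n\,u/4}$ oscillates at frequency about $\sqrt n\,R$, and $\Pi$ almost annihilates such frequencies.

\begin{prop}\label{p-walk}
There are $\eps,\eta\in(0,1/2)$ and $n_0\in\N$, depending only on $d$, with the following property. Let $n\geq n_0$, $R>0$, $L\geq1/R$ and $\Lambda:=\eta\sqrt n\,R$. If
\begin{equation}\label{walk}
\max_{j\leq2n}\Pp(|S_j|>L)\leq\eps,\qquad\sup_{|\xi|\geq\Lambda}|q(\xi)|\leq\frac12,\qquad L^d\int_{|\xi|\geq\Lambda}(2|q(\xi)|)^{n/2}\,d\xi\leq\eps,
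\end{equation}
then $\eps\|u\|_\infty\leq n\|Tu-u\|_\infty$ for all $u\in\mc E_R$.
\end{prop}

\begin{proof}
Replacing $Z_l,u,L$ by $RZ_l,u(\cdot/R),RL$, we may assume that $R=1$ and $L\geq1$. Put $B:=\max\{B_1,B_2\}$ and $\eta:=1/(16B)$. Suppose that $u\in\mc E_1$ satisfies $\|u\|_\infty=1$ and $\|Tu-u\|_\infty<\eps/n$. By \eqref{bern}, $D:=\sup|\nabla u|\geq1/B$. After translating $u$, there is a unit vector $\theta$ with $\partial_\theta u(0)\geq(1-\eps)D$.

\textbf{Step 1:} Put $s:=\sqrt n/4$. There is $j\in(n,2n]$ such that $Y:=e^{isu(S_j)}$ satisfies $\|\Pi Y\|_{L^2}\geq1/2$.

\emph{Indeed:} For every $j\geq1$,
$$\E(u(S_j)-u(S_{j-1}))^2=\E u(S_j)^2-\E u(S_{j-1})^2-2\,\E\big[u(S_{j-1})\,(Tu-u)(S_{j-1})\big].$$
The sum over $n<j\leq2n$ is at most $1+2\eps\leq2$, so one term is at most $2/n$. For this $j$, Lemma~\ref{l-hoeff}\eqref{h-i} gives $\|Y-\Pi Y\|_{L^2}^2\leq4s^2/n=1/4$. The claim follows because $|Y|=1$. We keep this $j$ from now on.

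\textbf{Step 2:} The set $V:=\{x;\ |x|\leq L,\ |\nabla u(x)|\geq1/(2B)\}$ satisfies $\Pp(S_j\notin V)\leq7B^2\eps$.

\emph{Indeed:} Since $Tu-u\in\mc E_1$, we have $\|T\partial_\theta u-\partial_\theta u\|_\infty\leq B\eps/n\leq B^2D\eps/n$. Thus the non-negative random variable $D-\partial_\theta u(S_j)$ has expectation at most $\eps D+2B^2D\eps\leq3B^2D\eps$. Markov's inequality gives $\Pp(\partial_\theta u(S_j)<D/2)\leq6B^2\eps$. It remains to use the first condition in \eqref{walk}.

\textbf{Step 3:} Choose a smooth $\zeta$ with $\I_{B(0,2L)}\leq\zeta\leq\I_{B(0,3L)}$, and put $W:=\zeta e^{isu}$ and $H:=W-\Phi_\Lambda*W$. Then
$$\|H(S_j)-Y\|_{L^2}\leq c_d(n^{-1/2}+\eps^{1/2}).$$

\emph{Indeed:} Let $x\in V$. Then $s|\nabla u(x)|\geq2\Lambda$, and so
$$\int\Phi_\Lambda(y)e^{-isy\cdot\nabla u(x)}\,dy=\hat\Phi(s\nabla u(x)/\Lambda)=0.$$
By Taylor's formula, \eqref{bern} and $L\geq1$,
$$\big|W(x-y)-e^{is(u(x)-y\cdot\nabla u(x))}\big|\leq\I_{\{|y|\geq L\}}+sB|y|^2\leq(1+sB)|y|^2.$$
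As $\zeta(x)=1$, it follows that
$$|H(x)-e^{isu(x)}|=|\Phi_\Lambda*W(x)|\leq\frac{1+sB}{\Lambda^2}\int|y|^2|\Phi(y)|\,dy\leq c_dn^{-1/2}.$$
Outside $V$ we use $|H-e^{isu}|\leq1+\|\Phi\|_{L^1}$ together with Step~2.

\textbf{Conclusion of the proof:} $H$ is a Schwartz function with $|\hat H(\xi)|\leq c_dL^d\I_{\{|\xi|\geq\Lambda\}}$. By Fourier inversion, Lemma~\ref{l-hoeff}\eqref{h-ii}, $j\geq n$ and \eqref{walk},
$$\|\Pi H(S_j)\|_{L^2}\leq\int|\hat H(\xi)|\,\|\Pi e^{i\xi\cdot S_j}\|_{L^2}\,d\xi\leq c_d\eps.$$
With Steps~1 and~3 we obtain $1/2\leq\|\Pi Y\|_{L^2}\leq c_d(n^{-1/2}+\eps^{1/2})$. This is a contradiction if $\eps$ is small and $n_0$ is large in terms of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-symbol}]
Since $\log\omega(sr)\leq(1+2\log s)\log\omega(r)$, the function $w$ is a loss function. By Proposition~\ref{p-freq} it suffices to prove \eqref{freq}. Choose $c_0>0$ with $|\psi(\xi)|\geq c_0|\xi|^\alpha$ for large $|\xi|$. By \eqref{U}, $\psi^*(r)\leq Cr^\alpha\omega(r)$ for $r\geq1$. Let $\beta\geq\max\{n_0,4d/\alpha\}$ be a constant, to be fixed below. For large $R$ set
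$$n:=\lceil\beta\log\omega(R)\rceil\geq\beta,\qquad\Lambda:=\eta\sqrt n\,R,\qquad\lambda:=\frac{c_0\Lambda^\alpha}{2e^2},\qquad L:=\min\Big\{1,\frac{e^{n/(2d)}}{R}\Big\}\geq\frac1R.$$
Let $Z_1$ have the law of $X_\tau$, where $\tau$ is an independent exponential time with mean $1/\lambda$. Then $q=\lambda/(\lambda+\psi)$, and \eqref{dynkin} gives
\begin{equation}\label{resolv}
\|Tv-v\|_\infty\leq\lambda^{-1}\|Av\|_\infty,\qquad v\in C_b^\infty(\R^d).
\end{equation}

We check \eqref{walk}. As $\re\psi\geq0$, we have $2|q(\xi)|\leq2\lambda/|\psi(\xi)|\leq e^{-2}(\Lambda/|\xi|)^\alpha$ for $|\xi|\geq\Lambda$. This gives the second condition. Since $n\alpha/2\geq d+1$, it also gives
\begin{equation}\label{check1}
L^d\int_{|\xi|\geq\Lambda}(2|q(\xi)|)^{n/2}\,d\xi\leq c_d(L\Lambda)^de^{-n}\leq c_dn^{d/2}e^{-n/2}.
\end{equation}
Next, fix a smooth $\chi$ with $\chi(0)=1$ and $0\leq\chi\leq\I_{B(0,1)}$. By \eqref{resolv} and \eqref{scale}, for $j\leq2n$,
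\begin{equation}\label{check2}
\Pp(|S_j|>L)\leq1-\E\chi(S_j/L)\leq c_d\,\frac n\lambda\,\psi^*(1/L)\leq Cn(RL)^{-\alpha}\omega(1/L),
\end{equation}
where $C$ does not depend on $\beta$ or $R$. Note that $\omega(1/L)\leq\omega(R)\leq e^{n/\beta}\leq e^{\alpha n/(4d)}$. If $L<1$, the right-hand side of \eqref{check2} is therefore at most $Cne^{-\alpha n/(4d)}$. Fix $\beta$ so large that this expression and the right-hand side of \eqref{check1} are at most $\eps$ for all $n\geq\beta$. If $L=1$, the right-hand side of \eqref{check2} equals $C\omega(1)nR^{-\alpha}$. This is at most $\eps$ for large $R$, because $n=O(\log R)$.

Proposition~\ref{p-walk} and \eqref{resolv} now give, for $u\in\mc E_R$,
$$\|u\|_\infty\leq\frac{n}{\eps\lambda}\|Au\|_\infty=Cn^{1-\alpha/2}R^{-\alpha}\|Au\|_\infty.$$
Since $n\leq2\beta\log\omega(R)$, this is \eqref{freq}. The two special cases correspond to $\omega(r)=er^2$ and $\omega\equiv e$.
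\end{proof}

For Theorem~\ref{t-sharp} we replace some jumps of a stable process by finitely many larger jumps. These keep $\psi$ large but satisfy no short additive relations, so they smooth very little. The following lemma, proved in the appendix, provides them. We write $|m|_1:=\sum_l|m_l|$.

\begin{lem}\label{l-points}
Let $n\geq4$ be an integer, $N:=640n$ and $M:=e^{19n}$. There is $y=(y_1,\dots,y_N)\in[0,M]^N$ such that
\begin{enumerate}
\item\label{pt-i} $N^{-1}\sum_{l=1}^N\cos(\xi y_l)\leq1/2$ whenever $8/M\leq|\xi|\leq2$;
\item\label{pt-ii} $|m\cdot y|\geq n$ for all $m\in\Z^N$ with $0<|m|_1\leq2n$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t-sharp}]
It suffices to treat $d=1$. For $d>1$ we add an independent isotropic $\alpha$-stable process in the other coordinates, which preserves \eqref{L} and \eqref{U}, and use functions of the first coordinate.

\textbf{Step 1:} One scale. For $n\geq4$ take $y$ from Lemma~\ref{l-points}, and let $\mu_n$ be the uniform distribution on $\{\pm y_1,\dots,\pm y_N\}$. Fix $v\in C_c^\infty(-1,1)$ with $0\leq v\leq1=v(0)$, and put
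$$u_n(x):=\sum_{m\in\Z^N}\Big(1-\frac{|m|_1}{n}\Big)_+\,v\Big(\frac{x-m\cdot y}{\sqrt n}\Big).$$
The points $m\cdot y$ with $|m|_1\leq n$ are at distance at least $n\geq2\sqrt n$ from each other, so the corresponding translates of $v(\cdot/\sqrt n)$ have disjoint supports. Translating $u_n$ by $\pm y_l$ changes each coefficient by at most $1/n$, and the coefficients with $|m|_1>n$ remain zero. Hence, for $j\geq0$ and $z\in\operatorname{supp}\mu_n$,
\begin{equation}\label{un}
\|u_n^{(j)}\|_\infty\leq C_jn^{-j/2},\qquad\|\Delta_zu_n^{(j)}\|_\infty\leq C_jn^{-j/2-1}.
\end{equation}
Moreover, $u_n(0)=1$, and $u_n$ vanishes on $[\sqrt n,n-\sqrt n]$ and outside $[-nM,nM]$.

\textbf{Step 2:} The process. Let $\vartheta:=(2-\alpha)/4$. Given $r_i\geq1$, $i\geq1$, define
\begin{gather*}
n_i:=\Big\lfloor\frac{\vartheta\log\omega(r_i)}{19\alpha}\Big\rfloor,\qquad M_i:=e^{19n_i},\qquad\Lambda_i:=M_ir_i,\\
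h_i:=\sqrt{n_i}/\Lambda_i,\qquad a_i:=n_i\Lambda_i^{-\alpha}=h_i^\alpha n_i^{1-\alpha/2},\qquad\sigma_i:=\Lambda_i^\alpha r_i^{-2}.
\end{gather*}
Then $\Lambda_i^\alpha\leq\omega(r_i)^\vartheta r_i^\alpha$ and $\sigma_i\leq\omega(1)r_i^{-2\vartheta}$. As $r_i\to\infty$, we have $n_i\to\infty$ and $n_i=O(\log r_i)$, so $h_i$, $a_i$, $\sigma_i$ and $n_i/r_i$ tend to zero. We can thus choose the $r_i$ recursively such that
$$n_i\geq4,\qquad8/M_i\leq n_i^{-1/\alpha},\qquad a_i\leq8^{-i},\qquad n_i/r_i\leq2^{-i-3},$$
and, for $i\geq2$,
$$r_i\geq2r_{i-1},\qquad h_i\leq h_{i-1}/2,\qquad a_i\sum_{l<i}\Lambda_l^\alpha\leq1,\qquad\sigma_i\leq2^{-i}h_{i-1}^2.$$
Let $\nu_i$ be the image of $\Lambda_i^\alpha\mu_{n_i}$ under $z\mapsto z/\Lambda_i$. It is supported in $[-1/r_i,1/r_i]$, so $\int z^2\,\nu_i(dz)\leq\sigma_i$. With $E:=\bigcup_i\{z;\ 1<\Lambda_i|z|<n_i^{1/\alpha}\}$ we obtain a symmetric L\'evy measure
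$$\nu(dz):=\I_{\R\setminus E}(z)|z|^{-1-\alpha}\,dz+\sum_{i\geq1}\nu_i(dz).$$
We consider the process with exponent $\psi(\xi)=\int(1-\cos\xi z)\,\nu(dz)$.

\textbf{Step 3:} The bounds \eqref{L} and \eqref{U}. Let $\xi\geq1$. If the interval $(1/\xi,2/\xi)$ does not meet $E$, integration over it gives $\psi(\xi)\geq c\xi^\alpha$. Otherwise $n_i^{-1/\alpha}<\xi/\Lambda_i<2$ for some $i$, and Lemma~\ref{l-points}\eqref{pt-i} gives $\psi(\xi)\geq\Lambda_i^\alpha/2\geq\xi^\alpha/8$. This proves \eqref{L}. Using $\omega(r_i)\leq\max\{1,r_i/\xi\}^2\omega(\xi)$, we see that the contribution of $\nu_i$ to $\psi(\xi)$ is at most
$$2\,\omega(r_i)^\vartheta r_i^\alpha\min\{1,\xi^2/r_i^2\}\leq2\,\xi^\alpha\omega(\xi)\min\{(r_i/\xi)^\alpha,(\xi/r_i)^{2\vartheta}\}.$$
Since $r_i\geq2r_{i-1}$, summation gives \eqref{U}.

\textbf{Step 4:} The solution. Put $x_i:=2^{-i}$ and $f_i(x):=a_iu_{n_i}(\Lambda_i(x-x_i))$. We have $A\varphi=\frac12\int(\Delta_z\varphi+\Delta_{-z}\varphi)\,\nu(dz)$. For $\varphi=f_i^{(j)}$ we estimate the integrand by the second bound in \eqref{un} on the support of $\nu_i$, and by $\min\{z^2\|\varphi''\|_\infty,4\|\varphi\|_\infty\}$ elsewhere. This gives
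\begin{align*}
\|Af_i^{(j)}\|_\infty\leq C_ja_ih_i^{-j}\bigg(\frac{\Lambda_i^\alpha}{n_i}&+h_i^{-2}\int_0^{1/\Lambda_i}z^{1-\alpha}\,dz+\int_{n_i^{1/\alpha}/\Lambda_i}^\infty z^{-1-\alpha}\,dz\\
&+\sum_{l<i}\Lambda_l^\alpha+h_i^{-2}\sum_{l>i}\sigma_l\bigg).
\end{align*}
Each of the five terms in the bracket is at most $C/a_i$. Therefore
\begin{equation}\label{fi}
\|f_i^{(j)}\|_\infty+\|(Af_i)^{(j)}\|_\infty\leq C_jh_i^{-j},\qquad j\geq0.
\end{equation}
The function $f_i$ is supported in $[\frac78x_i,\frac98x_i]$, and the intervals $J_i:=(\frac34x_i,\frac54x_i)$ are disjoint. Outside $J_i$ we have $|Af_i|\leq a_i\nu(\{|z|\geq2^{-i-3}\})\leq C4^ia_i\leq C2^{-i}$. Together with \eqref{fi}, this shows that $\sum_i|Af_i|$ is bounded. Set
$$f:=\sum_ih_i^\kappa f_i,\qquad g:=\sum_ih_i^\kappa Af_i.$$
The first series converges uniformly and the second boundedly. So $f$ is continuous, $f$ and $g$ are bounded, and $Af=g$ weakly in $\R$. If $\kappa>0$ and $\ell=\lfloor\kappa\rfloor+1$, then both series converge uniformly, and \eqref{fi} and $h_i\leq h_{i-1}/2$ give
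$$\|\Delta_h^\ell f\|_\infty+\|\Delta_h^\ell g\|_\infty\leq C\sum_ih_i^\kappa\min\{1,|h|/h_i\}^\ell\leq C|h|^\kappa.$$
Thus $\|f\|_\kappa+\|g\|_\kappa<\infty$ for every $\kappa\geq0$.

\textbf{Conclusion of the proof:} Fix $k\in\N$, and let $i$ be so large that $\sqrt{n_i}\geq k+1$. Then the points $x_i+h_i,\dots,x_i+kh_i$ lie in $J_i$, and $f$ vanishes there by Step~1. Hence
$$|\Delta_{h_i}^kf(x_i)|=h_i^\kappa a_i=h_i^{\alpha+\kappa}n_i^{1-\alpha/2}.$$
It remains to note that $\log\omega(1/h_i)\leq\log\omega(\Lambda_i)\leq2\log M_i+\log\omega(r_i)\leq Cn_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-index}]
If $0<\alpha<\alpha'<\alpha_*$, then \eqref{L} holds for $\alpha'$. The proof of Theorem~\ref{t-symbol} gives \eqref{freq} for $\alpha'$ with a logarithmic $w$, hence for $\alpha$ with $w\equiv1$. Now apply Proposition~\ref{p-freq}. If $\alpha>\alpha_*$, then \eqref{L} fails, and \eqref{L} is necessary by Theorem~\ref{t-local}.
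\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-point}]
We adapt the argument of \cite{K22} to processes without a density. For $\varphi\in C_c^\infty(U)$ we have $\int(P_tf-f)\varphi\,dx=\int f\,(P_t^*\varphi-\varphi)\,dx$. Dividing by $t$ and letting $t\to0$ shows that $f$ is a weak solution. By Theorem~\ref{t-symbol}, it has a bounded modification $\tilde f$ which is continuous on $U$. Let $\tau$ be a sum of $j>d/\alpha$ independent standard exponential variables, independent of the process. For $s>0$ the characteristic function $(1+s\psi)^{-j}$ of $X_{s\tau}$ is integrable by \eqref{L}. So $X_{s\tau}$ has a density, and $\E f(x+X_{s\tau})=\E\tilde f(x+X_{s\tau})$. Let $x\in U$ and $s\to0$. The left-hand side tends to $f(x)$ because $P_tf(x)\to f(x)$, and the right-hand side tends to $\tilde f(x)$ by continuity.
\end{proof}

\section{Examples}\label{s-ex}

We begin with operators which satisfy \eqref{G} but may violate the balance condition.

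\begin{exa}\label{ex-1}
Let $\psi(\xi)=\sum_{i=1}^d|\xi_i|^{\beta_i}$ with $\beta_i\in(0,2]$. The transition density is a product of stable densities, so \eqref{G} holds with $\alpha=\min_i\beta_i$. By Theorem~\ref{t-local}, the interior estimates of this order hold without loss, and no larger order is possible. In \cite[Example 4.5]{K22}, where $d=2$, this required $|\beta_1-\beta_2|<1$.

Convolution with a probability measure does not increase $\int|\nabla p_t|\,dx$, so \eqref{G} survives the addition of an independent L\'evy process \cite[Proposition 4.1]{K22}. Consequently, $-(-\Delta)^{\alpha/2}+A'$ satisfies the interior estimates of order $\alpha$ without loss for \emph{every} L\'evy generator $A'$.
\end{exa}

In the next example the imaginary part of $\psi$ contributes to the regularity.

\begin{exa}\label{ex-2}
Let $d=1$ and $\psi(\xi)=-i\xi+|\xi|^\beta$ with $\beta\in(0,1)$. Then \eqref{G} holds only for $\alpha\leq\beta$, whereas Theorem~\ref{t-symbol} gives the estimates of order $1$ without loss.

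Now let $A_0$ be a symmetric L\'evy generator on $\R^d$ whose exponent $\psi_0$ satisfies \eqref{L} with some $\beta>0$. The parabolic operator $A_0-\partial_t$ is a L\'evy generator on $\R^{1+d}$ with exponent $i\xi_0+\psi_0(\xi)$. Its process has no transition density, but Theorem~\ref{t-symbol} applies with $\alpha=\min\{1,\beta\}$.
\end{exa}

Finally, the estimates without loss are not stable under comparison of symbols.

\begin{exa}\label{ex-3}
Let $\psi$ be an exponent from Theorem~\ref{t-sharp}, and put $\psi'(\xi):=\psi(\xi)+|\xi|^\alpha$. Both exponents are real, and $\psi\asymp\psi'$ for large $|\xi|$. The estimates of order $\alpha$ without loss hold for $\psi'$ by Example~\ref{ex-1}, and they fail for $\psi$. By Theorem~\ref{t-local}, the process with exponent $\psi$ also violates the global estimate and \eqref{G}. So the bound $\re\psi(\xi)\geq c|\xi|^\alpha$ alone does not imply \eqref{G}, in contrast to the two-sided bounds considered in \cite{SSW}.
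\end{exa}

\appendix
\section{}

We prove Lemma~\ref{l-points} by a random choice, as in the construction of expanding Cayley graphs from logarithmically many generators by Alon \& Roichman \cite{AR}.

\begin{proof}[Proof of Lemma~\ref{l-points}]
Let $y_1,\dots,y_N$ be independent and uniform on $[0,M]$, and put $\rho(\xi):=N^{-1}\sum_l\cos(\xi y_l)$. For $\xi\geq8/M$ we have $\E\rho(\xi)=\sin(\xi M)/(\xi M)\leq1/8$. Hoeffding's inequality for variables in $[-1,1]$ gives
$$\Pp(\rho(\xi)>3/8)\leq e^{-N/32}=e^{-20n}.$$
The interval $[8/M,2]$ contains at most $16M$ multiples of $1/(8M)$, and each of its points is within $1/(8M)$ of one of them. Since $\rho$ is even and $M$-Lipschitz, \eqref{pt-i} fails with probability at most $16Me^{-20n}=16e^{-n}$.

For $m\in\Z^N\setminus\{0\}$, the variable $m\cdot y$ has a density bounded by $1/M$, so $\Pp(|m\cdot y|<n)\leq2n/M$. Splitting $m$ into its positive and negative parts shows that the number of $m$ with $|m|_1\leq2n$ is at most
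$$\binom{2N+2n}{2n}\leq(641e)^{2n}\leq e^{15n}.$$
Thus \eqref{pt-ii} fails with probability at most $2ne^{-4n}$. As $16e^{-n}+2ne^{-4n}<1$ for $n\geq4$, some $y$ has both properties.
\end{proof}

\end{document}
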